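\documentclass[10pt,letterpaper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\bM}{\mathbf M}
\newcommand{\bN}{\mathbf N}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Kadison's problem 13 in the relative case]
{The relative case of Kadison's problem on orthonormal bases of unitaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kadison's 1967 question, whether every $\mathrm{II}_1$ factor has an orthonormal basis of unitaries, was recently answered by He, Tang, Xu and Zhang. We replace the trace by a conditional expectation $E\colon M\to N$ and allow $M$ to be of any type. For separable $M$ we determine exactly when there is an infinite orthonormal basis of unitaries over $N$. For a separable $\mathrm{II}_1$ factor we show that there is an infinite basis of self-adjoint unitaries if and only if the inclusion is extremal and $M\not\prec N$. Consequently, every irreducible subfactor of infinite index in such a factor admits a unitary basis. We also prove that Kadison's question has a positive answer for every faithful normal state on every infinite-dimensional factor.
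\end{abstract}

\maketitle

Problem~13 of Kadison's 1967 list \cite{Kad67,Ge03} asks for an orthonormal basis of unitaries in the $L^2$-space of a $\mathrm{II}_1$ factor. It is the case $N=\mathbb C$, $E=\tau$ of the following question.

\par\vspace{0.03in}
\emph{Let $E\colon M\to N$ be a faithful normal conditional expectation. When does $M$ have an orthonormal basis over $N$ consisting of unitaries, or of self-adjoint unitaries?}
\par\vspace{0.03in}

Bases are understood in the sense of Pimsner and Popa \cite{PP86}. We assume that $M$ is $\sigma$-finite and fix a faithful normal state $\varphi=\varphi\circ E$. Let $H=L^2(M,\varphi)$, with cyclic vector $\xi$, let $e$ be the projection onto $\overline{N\xi}$, and let $M_1=\langle M,e\rangle=(JNJ)'$. A family $(u_i)$ in $M$ is \emph{orthonormal} if $E(u_i^*u_j)=\delta_{ij}$. It is a \emph{basis} if moreover $\sum_iu_ieu_i^*=1$. A \emph{symmetry} is a self-adjoint unitary, and an algebra is \emph{separable} if its predual is.

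For $N=\mathbb C$ and a separable diffuse tracial algebra, De and Mukherjee \cite{DM23} found a uniformly bounded self-adjoint basis, and He, Tang and Zhang \cite{HTZ26} found a basis of symmetries. The nonseparable tracial case was then settled in \cite{HTXZ26}. Over a subalgebra, the constructions known to us need special structure, such as a Cartan subalgebra of $M$ inside $N$ \cite[\S3.5]{Pop19} or regularity \cite{CKP23}. In the other direction, Bisch and C\'aceres \cite[\S6]{BC26} showed that, for $\mathrm{II}_1$ factors, an infinite unitary basis forces $M\not\prec N$ in the sense of Popa's intertwining theory.

Our first theorem gives the converse, in a form that needs neither a trace nor factoriality. Let $z_0$ be the largest finite central projection of $M$, and put $z_1=1-z_0$. Conditions on a zero summand are void.

\begin{thm}\label{thm:unitary}
\textup{(a)} Suppose that $H$ is countably generated as a right $N$-module, for instance that $M$ is separable. The following are equivalent:
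\begin{itemize}
\item[(i)] $M$ has an infinite basis of unitaries over $N$;
\item[(ii)] $M$ contains an infinite orthonormal sequence of unitaries;
\item[(iii)] $Mz_0\not\prec Nz_0$, and there are projections $r\sim z_1$ in $M$ with $\|E(r)\|$ arbitrarily small.
\end{itemize}

\textup{(b)} Suppose that $N$ is separable and $\kappa=\dim H$ is uncountable. Then $M$ has a basis of unitaries over $N$ if and only if $\dim zH=\kappa$ for every nonzero central projection $z\in M$.

If $\varphi$ is a trace and $N\subset Z(M)$, the bases in \textup{(a)} and \textup{(b)} can be chosen to consist of symmetries.
\end{thm}

For $N=\mathbb C$ and $\varphi$ a trace, this recovers the existence theorems of \cite{HTZ26,HTXZ26}. Over a noncentral subalgebra, self-adjointness meets one further obstruction. Let $\varphi=\tau$ be a trace, and let $\Tr$ be the trace on $M_1$ with $\Tr(xey)=\tau(xy)$. As for subfactors \cite{PP86,Bur11}, call $N\subset M$ \emph{extremal} if $\Tr(JTJ)=\Tr(T)$ for all positive $T\in N'\cap M_1$. Equivalently, every $N$-subbimodule of $H$ has equal left and right dimensions.

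\begin{thm}\label{thm:sym}
Let $N$ be any von Neumann subalgebra of a separable $\mathrm{II}_1$ factor $M$, with the trace-preserving expectation. The following are equivalent:
\begin{itemize}
\item[(i)] $M$ has an infinite basis of symmetries over $N$;
\item[(ii)] $M$ has an infinite basis of unitaries $(u_i)$ over $N$ such that $(u_i^*)$ is also a basis;
\item[(iii)] $M\not\prec N$ and $N\subset M$ is extremal.
\end{itemize}
\end{thm}

Both theorems concern infinite bases. We do not settle Popa's question \cite[\S3.5]{Pop19} on irreducible subfactors of finite integer index.

Besides standard theory, we rely on three results.
\begin{itemize}
\item[(A)] \cite[\S2]{Pop06}, \cite[Theorem~F.12]{BO08}. For a tracial inclusion, $M\not\prec N$ holds if and only if $M'\cap M_1$ has no nonzero projection of finite trace. In that case every nonzero corner $pMp$ has a net of unitaries $w_\alpha$ with $\|E(aw_\alpha b)\|_2\to0$ for all $a,b\in M$.
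\item[(B)] Suppose that $E$ has finite index, that is, $E(x)\ge\lambda x$ on $M_+$ for some $\lambda>0$. If $N$ is finite, so is $M$ \cite[\S1.1]{Pop95b}. For every $x\in M$, the norm-closed convex hull of $\{vxv^*:v\in\mathcal U(N)\}$ meets $N'\cap M$ \cite{Pop99}.
\item[(C)] \cite{Pop95a}. If $M$ is a separable $\mathrm{II}_1$ factor, then $M^\omega$ contains a diffuse abelian subalgebra free from $M$. Hence, for finitely many $c\in M$, there is a finite partition of unity $(p_k)$ by projections of $M$ making all $\|\sum_kp_kcp_k-\tau(c)\|_2$ arbitrarily small.
\end{itemize}
For a finite tuple $x=(x_i)$ in $M$, put $x^*=(x_i^*)$ and
\[
S(x)=\sum_ix_iex_i^*,\qquad G(x)=[E(x_i^*x_j)]_{i,j},\qquad \|x\|_E=\|S(x)\|^{1/2}=\|G(x)\|^{1/2}.
\]
The last quantity is the operator norm of the row $(x_ie)_i$.

We begin with the two conditions in Theorem~\ref{thm:unitary}(a)(iii).

\begin{lem}\label{lem:finite}
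If $Mz_0\not\prec Nz_0$ and $0\ne p\le z_0$ is a projection, then $pMp$ has a net of unitaries $w_\alpha$ with $E(aw_\alpha b)\to0$ $*$-strongly for all $a,b\in M$. If $M$ contains an infinite orthonormal sequence of unitaries $(u_n)$, then $Mz_0\not\prec Nz_0$.
\end{lem}

\begin{proof}
Fix a faithful normal trace on $Mz_0$. Let $E_0$ and $e_0$ be the corresponding expectation and Jones projection for $Nz_0$. The faithful normal positive bimodule map $x\mapsto E(x)z_0$ on $Mz_0$ has the form $E_0(hx)=E_0(xh)$, where $h\in L^1(Mz_0)_+$ is nonsingular and commutes with $N$. The summand of $N$ cut out by the support of $E(z_0)$ contains $E(Mz_0)$, and multiplication by $z_0$ is injective on it. So for bounded nets in $Mz_0$, both strong and $*$-strong convergence of $E(x_\alpha)$ to $0$ mean that $\|E_0(hx_\alpha)\|_1\to0$. The first assertion follows from (A) by approximating $h$ in $L^1$.

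For the second, Bessel's inequality gives $\|E_0(u_n^*xh)\|_1\to0$ for $x\in Mz_0$. As $Mh$ is dense in $L^1(Mz_0)$, we get $\|E_0(u_n^*x)\|_2\to0$, so $u_ne_0u_n^*\to0$ weakly. If $f\in (Mz_0)'\cap\langle Mz_0,e_0\rangle$ is a projection of finite trace, then $\Tr(fe_0)=\Tr(fu_ne_0u_n^*)\to0$. Hence $fMe_0=0$ and $f=0$.
\end{proof}

Call a projection $p\in N'\cap M$ \emph{dilute} if there are projections $r\sim p$ in $M$ with $\|E(r)\|$ arbitrarily small.

\begin{lem}\label{lem:dilute}
Let $c$ be the largest finite central projection of $N$. A projection $p\in N'\cap M$ is dilute in each of the following cases:
\begin{itemize}
\item[(a)] $p\le c$, and $p$ is properly infinite in $M$;
\item[(b)] $p\le1-c$, and for every central projection $z\in M$ with $zp\ne0$, the ratio $\|\sum_kb_kb_k^*\|/\|S(b)\|$ is unbounded on tuples $b$ in $zpMp$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Passing to the expectation $x\mapsto E(p)^{-1}E(x)p$ of $pMp$ onto $Np$, we may assume $p=1$. Choose $\varphi$ tracial on $N$. Then $E$ factors through the expectation onto the centralizer $M_\varphi$, so we may assume $N=M_\varphi$. In particular $Z(M)\subset N$, and we can treat the type III and semifinite summands separately.

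Let $M$ be of type III. Suppose that $\|E(r)\|\ge\eps$ for all nonzero projections $r$ under some central projection $z\ne0$. Then $\|E(x)\|\ge\eps\|x\|$ on $(Mz)_+$. Applying this to $(E(x)+\delta)^{-1/2}x(E(x)+\delta)^{-1/2}$ and letting $\delta\to0$ gives $E(x)\ge\eps x$, which contradicts (B). So there are projections with $\|E(r)\|<\eps$ whose central supports partition $1$. Their sum is equivalent to $1$, and its expectation has norm at most $\eps$.

Let $M$ be semifinite. Spectral projections of the density of $\varphi$ give a partition $1=\sum_kp_k$ with $p_k\in Z(N)$ finite in $M$. The center-valued traces of the $p_k$ are finite almost everywhere, and their sum is infinite almost everywhere. Pointwise over $Z(M)$, cut the sequence into shortest consecutive blocks of trace at least $1$, and distribute the blocks cyclically among $n$ classes. This partitions $1$ into $n$ projections $e_{ii}\in Z(N)$, each equivalent to $1$. Complete them to matrix units. Then $r=\frac1n\sum_{i,j}e_{ij}\sim1$ and $E(r)=1/n$.

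(b) Let $t_1,t_2,\dots$ be isometries of $N(1-c)$ with orthogonal ranges. The element $x=\sum_kb_kt_k^*$ satisfies $xx^*=\sum_kb_kb_k^*$ and $xex^*=S(b)$. Multiplying $x$ on the left by a function of $xx^*$, we find in every nonzero $zpMp$ a nonzero partial isometry $x'$ with $\|x'e\|\le\eps$. This bound survives left multiplication by contractions. By comparison, a maximal family $(x_j)$ of such partial isometries with orthogonal ranges therefore has $\sum_jx_jx_j^*=p$. The family is countable. For $v=\sum_jx_jt_j^*$ we get $vv^*=p$ and $\|E(v^*v)\|=\|\sum_jx_jex_j^*\|\le\eps^2$.
\end{proof}

Say that an orthonormal tuple of unitaries $u=(u_1,\dots,u_m)$ \emph{leaves room} if $S(u)w_n\to0$ strongly for some sequence of isometries $w_n$ of $Mz_1$. The empty tuple leaves room. The next lemma takes over the role that the Akemann--Weaver Lyapunov theorem plays in \cite{HTZ26}. Its proof is a Baire category argument of the kind used in convex integration.

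\begin{lem}\label{lem:baire}
In Theorem~\textup{\ref{thm:unitary}(a)}, assume \textup{(iii)}, and let $u=(u_1,\dots,u_m)$ leave room. Then the unitaries $x$ for which $(u,x)$ leaves room are ultraweakly dense in
\[
\cK=\{x\in M:\|x\|\le1,\ E(u_i^*x)=0\text{ for all }i\}.
\]
\end{lem}

\begin{proof}
The space $\cK$ is compact, and we show that these unitaries are comeager in it.

We first explain how to correct approximate members of $\cK$. Let $(y_\alpha)$ be contractions with $E(u_i^*y_\alpha)=A_{i\alpha}+B_{i\alpha}$ in $N$, where $\|A_{i\alpha}\|\le\eps$ and $B_{i\alpha}\to0$ strongly. Let $q_\alpha$ be the spectral projection of $h_\alpha=\sum_iB_{i\alpha}^*B_{i\alpha}$ for $[0,\varphi(h_\alpha)^{1/2}]$. Then $q_\alpha\to1$ strongly. Rescaling $y_\alpha q_\alpha-\sum_iu_iE(u_i^*y_\alpha)q_\alpha$ gives $y_\alpha'\in\cK$ with
\begin{equation}\label{eq:correct}
\limsup_\alpha\|y'_\alpha-y_\alpha q_\alpha\|\le2m\eps .
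\end{equation}
If all $B_{i\alpha}$ vanish, then $q_\alpha=1$.

Let $\tau$ be a faithful normal trace on $Mz_0$. The function $x\mapsto\tau(x^*xz_0)$ is lower semicontinuous on $\cK$, so its points of continuity are comeager. Let $x$ be one, and write $xz_0=v|xz_0|$ with $v$ unitary in $Mz_0$. Suppose that $|xz_0|\le1-\delta$ on a nonzero spectral projection $p\le z_0$, where $\delta>0$. Apply \eqref{eq:correct} with $\eps=0$ to $y_\alpha=x+\delta vw_\alpha$, with $w_\alpha$ from Lemma~\ref{lem:finite}. Then $y_\alpha'\to x$ ultraweakly, while the function increases by $\delta^2\tau(p)$ in the limit. This is a contradiction, so $xz_0$ is unitary.

We turn to $Mz_1$. Put $P=S(u)$, and let $(\eta_j)$ generate $H$ over $N$. Strong convergence of bounded sequences in $M_1$ can be tested on the $\eta_j$. We may assume that $l_n=w_nw_n^*\to0$ strongly. Indeed, if $t_1,\dots,t_k$ are isometries of $Mz_1$ with orthogonal ranges, then $Pw_nt_i\to0$ for each $i$, and for each $n$ one of the numbers $\varphi(w_nt_it_i^*w_n^*)$ is at most $1/k$; now diagonalize.

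By (iii), $Mz_1$ has isometries $v$ for which $\eps=\|ev\|=\|E(r)\|^{1/2}$ is arbitrarily small, where $r=vv^*$. Note that $r\to0$ strongly as $\eps\to0$. Given $x\in\cK$, we make three perturbations.

First, the contractions $y_n=(1-l_n)x+w_n(1-x^*x)^{1/2}$ tend to $x$ ultraweakly. They satisfy $Py_n\xi\to0$ and $\|y_nz_1\xi\|\to\|z_1\xi\|$. By \eqref{eq:correct}, the open sets $\{y\in\cK:\|yz_1\xi\|>\|z_1\xi\|-1/k\}$ are dense.

Second, the contraction $y=x(1-r)+(1-xx^*)^{1/2}v^*$ satisfies $y-x=(y-x)r$, so $\|E(u_i^*y)\|\le2\eps$. As $\eps\to0$, we have $y\to x$ strongly and $\|y^*z_1\xi\|\to\|z_1\xi\|$. By \eqref{eq:correct} with $q_\alpha=1$, the open sets $\{y\in\cK:\|y^*z_1\xi\|>\|z_1\xi\|-1/k\}$ are dense. So the unitaries are comeager in $\cK$.

Third, let $U_k$ be the open set of $y\in\cK$ for which there are isometries $v,w$ of $Mz_1$ with
\[
\|Pw\eta_j\|<\tfrac1k,\qquad\|ev\eta_j\|<\tfrac1k,\qquad
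\operatorname{Re}\langle yv\eta_j,w\eta_j\rangle>\|z_1\eta_j\|^2-\tfrac1k\qquad(j\le k).
\]
The contractions $y_n=(1-l_n)x(1-r)+w_nv^*$ satisfy $y_nv=w_n$ and tend ultraweakly to $x(1-r)$. Also $y_n=x+(w_nv^*-x)r-l_nx(1-r)$, so \eqref{eq:correct} applies with $2\eps$ in place of $\eps$. Taking $\eps$ small and then $n$ large shows that $U_k$ is dense. A unitary $y\in U_k$ satisfies $\|y^*w\eta_j-v\eta_j\|^2<2/k$, and hence $\|ey^*w\eta_j\|<1/k+\sqrt{2/k}$. So $(u,y)$ leaves room for every unitary $y\in\bigcap_kU_k$.
\end{proof}

The greedy argument of \cite[Claim~3]{HTZ26} works with operator coefficients.

\begin{claim}\label{claim:greedy}
Let $a_0\in M$, let $u_1,u_2,\dots$ be orthonormal unitaries, and put $a_k=a_0-\sum_{j\le k}u_jE(u_j^*a_0)$. Suppose that
\begin{equation}\label{eq:greedy}
2\|a_{k-1}\|\,|\varphi(u_k^*a_{k-1})|\ge\|a_{k-1}\xi\|^2\qquad(k\ge1).
\end{equation}
Then $\|a_k\xi\|\to0$.
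\end{claim}

\begin{proof}
Put $\alpha_k=E(u_k^*a_0)=E(u_k^*a_{k-1})$. Then $\sum_k\alpha_k^*\alpha_k\le E(a_0^*a_0)$. Writing $\sum_{j\le k}u_j\alpha_j$ as a row times a column gives $\|a_k\|\le(1+\sqrt k)\|a_0\|$. If the decreasing sequence $\|a_k\xi\|$ had a positive limit, then \eqref{eq:greedy} would bound $\varphi(\alpha_k^*\alpha_k)\ge|\varphi(\alpha_k)|^2$ below by a positive multiple of $1/k$. This contradicts summability.
\end{proof}

In the next two lemmas, $N$ is separable and $\dim zH=\kappa>\aleph_0$ for every nonzero central projection $z$. An intermediate algebra $N\subset Q\subset M$ is \emph{invariant} if it is preserved by the modular group of $\varphi$. It then has a $\varphi$-preserving expectation $E_Q$. It is \emph{small} if moreover $\dim\overline{Q\xi}<\kappa$. Any set $Y\subset M$ lies in an invariant $Q$ with $\dim\overline{Q\xi}\le|Y|+\aleph_0$.

\begin{lem}\label{lem:large}
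If $Q$ is small, $x\in Q$ and $\|x\|<1$, then $x=E_Q(u)$ for some unitary $u\in M$.
\end{lem}

\begin{proof}
Enlarge $Q$ so that $z_0\in Q$ and $Qz_1$ is properly infinite, and treat the two summands separately. Put $\cK_x=\{y\in M:\|y\|\le1,\ E_Q(y)=x\}$.

For finite $M$ we argue as in \cite[\S3]{HTXZ26}. Let $y=v|y|$ be an extreme point of $\cK_x$, with $v$ unitary. Suppose that $|y|\le1-\delta$ on a spectral projection $p\ne0$. Take a small $Q_1\supset Q\cup\{v,p\}$. The corner $pMp$ and countably many partial isometries generate a central summand of $M$, so $pMp\not\subset Q_1$. Hence there is $0\ne h\in pMp$ with $E_{Q_1}(h)=0$ and $\|h\|\le\delta$. Then $y\pm vh\in\cK_x$, a contradiction.

Let $M$ and $Q$ be properly infinite. Given a central projection $z\ne0$, choose recursively norm-one elements $b_\alpha\in Mz$ for $\alpha<\omega_1$, each orthogonal to a small algebra containing $Q$, $z$ and the earlier $b_\beta$. Finite subfamilies have $\|b\|_{E_Q}\le1$, whereas $\sum_\alpha\varphi(b_\alpha b_\alpha^*)=\infty$. By Lemma~\ref{lem:dilute}(b), $1$ is dilute for $E_Q$.

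The second perturbation in the proof of Lemma~\ref{lem:baire} now approximates any point of $\cK_x$ by contractions $y$ with $\|y^*\xi\|\to1$ and $\|E_Q(y)-x\|\to0$. Put $t=\|E_Q(y)-x\|/(1-\|x\|)$. Then $x+(1-t)(y-E_Q(y))$ lies in $\cK_x$ and is close to $y$ in norm. So coisometries are comeager in $\cK_x$. Applying this to $x^*$ shows that isometries are comeager too.
\end{proof}

The following decomposition uses the idea behind Davies trees in set theory; compare the completed blocks of \cite{HTXZ26}.

\begin{lem}\label{lem:blocks}
We can write $H=\bigoplus_{\alpha<\kappa}H_\alpha$, where the $H_\alpha$ are separable right $N$-modules. The projection onto each $H_\alpha$ is induced by a $*$-preserving linear map of $M$ into itself.
\end{lem}

\begin{proof}
Write $H=\bigoplus_{i\in I}K_i$ with nonzero cyclic right modules $K_i$. Call $A\subset I$ \emph{closed} if $\bigoplus_{i\in A}K_i=\overline{Q_A\xi}$ for an invariant algebra $Q_A$. The set $I$ is closed, and so are increasing unions of closed sets. Alternately enlarging index sets and algebras countably many times shows that an infinite subset of a closed set $A$ lies in a closed subset of $A$ of the same cardinality. So an uncountable closed $A$ is the union of a continuous well-ordered chain $(A_\beta)$ of closed sets of smaller cardinality.

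Consider sets $A\setminus(B_1\cup\dots\cup B_k)$ with $A$ and the $B_j$ closed. Each is a disjoint union of countable sets of the same form. This follows by induction on $|A|$, splitting $A$ into $A_0$ and the sets $A_{\beta+1}\setminus A_\beta$. The projection associated with such a set is induced by $E_{Q_A}\prod_j(1-E_{Q_{B_j}})$. Now take $A=I$ and $k=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unitary}]
(a) Clearly (i) implies (ii). Assume (ii), with sequence $(u_k)$. Lemma~\ref{lem:finite} gives $Mz_0\not\prec Nz_0$. Countable orthogonal sums of dilute central projections are dilute, so it suffices to find a nonzero one under each nonzero central projection $z\le z_1$.

Let $c$ be as in Lemma~\ref{lem:dilute}. If $zc$ is infinite, some nonzero central cut-down of it is properly infinite, and hence equivalent to its central support. Then Lemma~\ref{lem:dilute}(a) applies. If $zc$ is finite, then $p=z(1-c)\sim z$. For a nonzero central $z'\le z$, put $b_k=z'pu_kp$ for $k\le n$. Then $S(b)\le1$. The meet of $z'p$ and the projections $u_kz'pu_k^*$ has finite complement in $z'$, so it is nonzero. Hence $\|\sum_kb_kb_k^*\|=n$, and Lemma~\ref{lem:dilute}(b) applies. This proves (iii).

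Assume (iii), and choose $x_j\in M$ such that the $x_j\xi$ generate $H$ over $N$. Given a tuple $u$ that leaves room, put $a_0=x_j-\sum_iu_iE(u_i^*x_j)$. As long as the residual $a_{k-1}$ is nonzero, use Lemma~\ref{lem:baire} to adjoin a unitary so close to $a_{k-1}/\|a_{k-1}\|$ that \eqref{eq:greedy} holds. By Claim~\ref{claim:greedy}, finitely many steps give a tuple $u'$ that leaves room and has $\|(1-S(u'))x_j\xi\|<1/l$. Running through all pairs $(j,l)$ produces a basis. It is infinite, since by Lemma~\ref{lem:baire} a tuple that leaves room can always be extended.

(b) Necessity is proved as in \cite{HTXZ26}. A unitary basis has $\kappa$ elements, and each vector is orthogonal to all but countably many $u_i\xi$. If $\dim zH<\kappa$, then some $u_i\xi$ is orthogonal to $zH$, which forces $z=0$.

For sufficiency, write $H_B=\bigoplus_{\alpha\in B}H_\alpha$ as in Lemma~\ref{lem:blocks}. Let $|B|<\kappa$ and $\alpha\notin B$. By transfinite recursion, it suffices to find a countable set $A\ni\alpha$, disjoint from $B$, such that $H_A$ is generated by orthonormal unitaries.

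Suppose that $u$ is a finite orthonormal tuple of unitaries in $H_B^\perp$, and that $0\ne a\in M$ satisfies $a\xi\perp H_B$ and $E(u_i^*a)=0$. Take a small $Q$ containing $u$ and $a$, with $H_B\subset\overline{Q\xi}$. Lemma~\ref{lem:large}, applied to $a/(2\|a\|)$, gives a further orthonormal unitary in $H_B^\perp$ satisfying \eqref{eq:greedy}. Thus any vector of $M\xi\cap H_B^\perp$ can be approximated as in (a).

Start with $A=\{\alpha\}$. Whenever a unitary is chosen, add to $A$ the countably many indices at which it has a nonzero component. For each $\beta\in A$, schedule a countable dense subset of $M\xi\cap H_\beta$ to be approximated with every accuracy $1/l$. After countably many steps the chosen unitaries generate exactly $H_A$.

Finally, let $\varphi$ be a trace and $N\subset Z(M)$. Then $E(xy)$ is self-adjoint and central for self-adjoint $x,y$. So the correction \eqref{eq:correct} and the passage to residuals preserve self-adjointness, and we may work with self-adjoint elements throughout. In Lemma~\ref{lem:baire}, replace $vw_\alpha$ by the real or imaginary part of $w_\alpha$, whichever has the larger $2$-norm. In Lemma~\ref{lem:large}, replace $vh$ by a self-adjoint $h$.
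\end{proof}

\medskip
We now prepare the proof of Theorem~\ref{thm:sym}. Here the greedy residuals need not be self-adjoint. We therefore construct many symmetries at once, and allow those already chosen to move slightly. Through Claim~\ref{claim:step}, \emph{$M$ is a separable $\mathrm{II}_1$ factor, $N$ is diffuse, and condition \textup{(iii)} of Theorem~\ref{thm:sym} holds}.

We regard $M$ as a subspace of $H$. We write $T[y]$ for the image of the vector $y$ under an operator $T$, and apply this notation entrywise to tuples. Put $\cB=N'\cap M_1$ and $\|T\|_{\Tr}=\Tr(T^*T)^{1/2}$. Let $\Psi$ be the orthogonal projection of $L^2(M_1)$ onto the $N$-central vectors. Thus $\Psi(T)$ lies in the closed convex hull of $\{vTv^*:v\in\mathcal U(N)\}$. For $B\in\cB\cap L^2(M_1)$ we have $\Tr(B\Psi(yey^*))=\langle B[y],y\rangle$, so extremality gives
\begin{equation}\label{eq:ext}
\Psi(S(x^*))=J\Psi(S(x))J .
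\end{equation}
Let $f_\infty$ be the supremum of the projections of finite trace in $\cB$. Call a projection $f\in\cB$ \emph{finitely based} if $JfJ=f=S(m)$ for a finite tuple $m$ in $M$.

\begin{lem}\label{lem:bimod}
\textup{(a)} We have $f_\infty[M]\subset M$. Given finitely many $x_i\in\ker E$, there is a finitely based $f\le1-e$ with all $\|(f_\infty-f)[x_i]\|_2$ arbitrarily small.

\textup{(b)} If $g=JgJ$ is a projection in $\cB$, there is a projection $c\in Z(N)$ with $\tau(1-c)\le2\Tr(g)$ and $cJcJg=0$.
\end{lem}

\begin{proof}
(a) For a self-adjoint tuple $x$ in $M$, put $T=\Psi(S(x))$ and $f=1_{[\delta,\infty)}(T)$. Then $f=JfJ$ by \eqref{eq:ext}, and $f[x]\to f_\infty[x]$ as $\delta\to0$. If $E(x_i)=0$ for all $i$, then $f\le1-e$. Put $C=\|\sum_ix_i^2\|/\delta$. Since $f\le T/\delta$, averaging gives
\[
\Tr(fJcJ)\le C\tau(c)\quad(c\in Z(N)_+),\qquad \Tr(yfy^*)\le C\|y\|_2^2\quad(y\in M).
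\]
By the first inequality, the right module $fH$ embeds in a finite multiple of $L^2(N)$. So $f=\sum_im_iem_i^*$ for finitely many vectors $m_i$. By the second inequality, $m_i\in M$.

Consider the $y\in M$ for which $Ny\subset\sum_iy_iN$ and $yN\subset\sum_iNy_i$ with finitely many $y_i\in M$. They form a $*$-algebra contained in $f_\infty H$. It contains $f[M]$ for every finitely based $f$, so it is dense in $f_\infty H$. Hence $f_\infty$ implements a conditional expectation on $M$.

(b) The left and right center-valued dimensions of $gH$ coincide. Let $c$ be the projection on which they are at most $1/2$. Then $\tau(1-c)\le2\Tr(g)$. The bimodule $cJcJgH$ has a cyclic vector for the right action. This vector is separating for the left action, so the left dimension is at least $1$ on the support of that action. Thus the support is zero.
\end{proof}

Define a seminorm on $M$ by
\[
\nu(y)=\|\Psi(yey^*)\|_{\Tr}^{1/2}=\sup\{\|B^{1/2}[y]\|_2:B\in\cB_+,\ \|B\|_{\Tr}\le1\}.
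\]
It satisfies $\nu(y^*)=\nu(y)$, $\nu(y)^2\le\|y\|\|y\|_2$, and $\nu(ayb)\le\|a\|\|b\|\nu(y)$ for $a,b\in N$.

Let $\bN\subset\bM$ be the ultrapowers along a free ultrafilter $\omega$ on $\mathbb N$, with basic construction $\bM_1$. We keep the notation $E,e,J,S,G$ for them, and extend $\nu$ to $\bM$ as an ultralimit. Call $y\in\bM$ \emph{thin} if $\nu(y)=0$. For a separable von Neumann subalgebra $Q\subset\bM$, call $y$ \emph{$Q$-null} if $ayb$ is thin for all $a,b\in Q$. Since $e\in\cB$ has trace $1$, this implies $E(ayb)=0$. Put $\tau_p(c)=\tau(pc)/\tau(p)$.

The next lemma is a variant of Popa's asymptotic orthogonalization \cite{Pop19}.

\begin{lem}\label{lem:generic}
Let $Q\subset\bM$ be separable.

\textup{(a)} For each projection $0\ne p\in Q$ there is a symmetry $\gamma$ of $p\bM p$ such that $\gamma$ and all $\gamma c\gamma-\tau_p(c)p$, $c\in Q$, are $Q$-null.

\textup{(b)} For each self-adjoint contraction $x\in Q$ there is a symmetry $s\in\bM$ such that $s-x$ is $Q$-null.
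\end{lem}

\begin{proof}
Let $\sigma_0$ and $\sigma_1$ be the topologies on $M$ given by the seminorms $\|E(a\,\cdot\,b)\|_2$ and $\nu(a\,\cdot\,b)$ respectively, where $a,b\in M$. By a diagonal argument, it suffices to prove the approximate versions of (a) and (b) in $M$ for the topology $\sigma_1$.

Every corner has a net of symmetries tending to $0$ in $\sigma_0$. Indeed, take $vw_\alpha+w_\alpha^*v^*$, where $v$ is a partial isometry between two halves of the corner, and $w_\alpha$ is given by (A) for $v^*v$.

Suppose that every corner has such a net for $\sigma_i$. Given $p$ and finitely many $c$, use (C) to write $p=\sum_kp_k$ with $\|\sum_kp_kcp_k-\tau_p(c)p\|_2$ small. Choose symmetries $\gamma_k\in p_kMp_k$ successively, so that all $\gamma_k$, and all $\gamma_kc\gamma_l$ with $k\ne l$, are $\sigma_i$-small. Put $\gamma=\sum_k\gamma_k$. Since $\sum_k\gamma_kc\gamma_k=\gamma(\sum_kp_kcp_k)\gamma$, we obtain a net with
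\begin{equation}\label{eq:second}
\gamma\to0,\qquad\gamma c\gamma\to\tau_p(c)p\quad(c\in M)\qquad\text{in }\sigma_i.
\end{equation}
So \eqref{eq:second} can be achieved for $i=0$. For such a net, put $y=a\gamma b$, and let $v\in N$ be a Haar unitary. Then
\[
\limsup\nu(y)^4\le\lim\frac1{n^2}\sum_{k,l=1}^n\|E(y^*v^{k-l}y)\|_2^2
\le\frac{\|b\|^4}{n^2}\sum_{k,l=1}^n|\tau_p(a^*v^{k-l}a)|^2 .
\]
The right side tends to $0$ as $n\to\infty$, so $\gamma\to0$ in $\sigma_1$. Hence \eqref{eq:second} can be achieved for $i=1$, which proves (a).

For (b), let $U$ be a nonempty $\sigma_1$-open subset of the self-adjoint unit ball. Suppose that $\sup_U\|y\|_2^2=1-3\delta<1$. For $y\in U$, the projection $p=1_{[\delta-1,1-\delta]}(y)$ has trace at least $\delta$. With $\gamma$ as above, $y+\delta\gamma$ eventually lies in $U$, and its squared $2$-norm tends to at least $\|y\|_2^2+\delta^3$. This contradicts the value of the supremum. So $U$ contains elements arbitrarily $\|\cdot\|_2$-close to symmetries, and the symmetries are $\sigma_1$-dense.
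\end{proof}

A \emph{fresh} tuple $\gamma$ is chosen one entry at a time from Lemma~\ref{lem:generic}(a), with $p=1$ and with $Q$ containing $M$ and all elements introduced so far. Thus $E(\gamma_kc\gamma_l)=\delta_{kl}\tau(c)$ whenever $c$ was introduced before $\gamma$. We apply $\tau$ to matrices entrywise, and put
\[
\|x\|_\tau=\|\tau(G(x))\|^{1/2}.
\]
This is the norm of the map $\mathbb C^n\to L^2(\bM)$ defined by $x$, and $\|x^*\|_\tau=\|x\|_\tau$. Let $C$ be a matrix over $\bN$ introduced before a fresh tuple $\gamma$. The tuple $\gamma C=(\sum_k\gamma_kC_{kj})_j$ then satisfies
\begin{equation}\label{eq:fresh}
G(\gamma C)=C^*C,\qquad \|(\gamma C)^*\|_E=\|\gamma C\|_\tau=\|\tau(C^*C)\|^{1/2},
\end{equation}
because $G((\gamma C)^*)$ is the transpose of $\tau(C^*C)$.

Call a tuple $s$ \emph{admissible} if it consists of symmetries and $(1,s)$ is orthonormal.

\begin{lem}\label{lem:lift}
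\textup{(a)} Let $x$ be a self-adjoint $n$-tuple in a separable $Q\subset\bM$, with $\|G(x)-1\|\le\eps$. Then there is a self-adjoint $Q$-null tuple $\zeta$ with $G(x+\zeta)=1+3\eps$ and $\|\zeta_j\|\le6n\sqrt\eps$.

\textup{(b)} Every admissible tuple in $\bM$ is represented by a sequence of admissible tuples in $M$.
\end{lem}

\begin{proof}
(a) The matrix $R=1+3\eps-G(x)$ satisfies $2\eps\le R\le4\eps$, and $\tau(R)$ is real symmetric. Put $B=(R-\frac12\tau(R))^{1/2}$. Take a fresh tuple $(\gamma,\gamma')$, and put $g=(\gamma+i\gamma')/\sqrt2$ and $\zeta=gB+(gB)^*$. Since $E(g_kcg_l)=0$ for earlier $c$, we get $G(\zeta)=B^2+\tau(B^2)^{\mathrm t}=R$. The norm bound follows from $\|B\|\le2\sqrt\eps$.

(b) For an $n$-tuple $s$ of symmetries in $M$, put $h=\sum_cE(c)^*E(c)$, where $c$ runs over the $s_i$ and the $s_is_j$ with $i\ne j$. Call $\tau(h)$ the defect of $s$, and suppose that it is at most $\theta^3<1$. As $N$ is diffuse, there is a projection $p\in N$ of trace $\theta$ dominating $1_{(\theta^2,\infty)}(h)$. Put $W=1-p+\gamma$, with $\gamma$ from Lemma~\ref{lem:generic}(a) for $Q=M$. Then
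\begin{equation}\label{eq:W}
E(WcW)=(1-p)E(c)(1-p)+\tau_p(c)p\qquad(c\in M),
\end{equation}
and this has norm at most $\theta$ for each $c$ in our list. Hence the elements $x_i=Ws_iW-E(Ws_iW)$ satisfy $\|G(x)-1\|\le2n\theta$.

By (a) and rescaling, we obtain self-adjoint contractions $x_i'\in\ker E$ with $E(x_i'x_j')=0$ for $i\ne j$. Moreover $\|x_i'-s_i\|_2\to0$ as $\theta\to0$, uniformly in $s$. Apply Lemma~\ref{lem:generic}(b) to the $x_i'$ one at a time, with $Q$ containing everything chosen so far. The resulting tuple $s'$ is admissible, and $\|s_i'-x_i'\|_2^2=1-\|x_i'\|_2^2$ is small.

Passing to representatives, we see that an $n$-tuple of small defect is uniformly close to $n$-tuples of symmetries in $M$ of arbitrarily small defect. Iterating with summable displacements, it is close to an admissible tuple. Since symmetries in $\bM$ lift to symmetries, (b) follows.
\end{proof}

Fix a finitely based projection $f=S(m)\le1-e$. As an element of $\bM_1$, it acts on $\bM$ coordinatewise, commutes with $\bN$ and $J$, and annihilates thin elements. Put
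\[
V=f[\bM]+\{y\in\bM:y\text{ is thin}\}.
\]
This is a self-adjoint $\bN$-bimodule inside $\ker E$. We have $f\bM_1f=(fM_1f)^\omega$, and the relative commutant of $\bN$ in this algebra is $(f\cB f)^\omega$. The trace-preserving expectation onto it is $\Psi$, applied coordinatewise. So \eqref{eq:ext} holds for tuples in $f[\bM]$. Put
\[
\Phi(T)=J\Psi(fTf)J\qquad(T\in\bM_1).
\]
For a tuple $a$ and a tuple $v=(v_1,\dots,v_k)$ in $\mathcal U(\bN)$, let $a*v$ be the tuple $(k^{-1/2}a_jv_l)_{j,l}$. Define $v*a$ in the same way. Note that $S(a*v)=S(a)$.

\begin{lem}\label{lem:average}
Let $\eps>0$.

\textup{(a)} For every tuple $a$ in $V$ there is $v$ with $\|S((a*v)^*)-\Phi(S(a))\|<\eps$ and $\|a*v\|_\tau<\eps$. Both bounds persist when $a*v$ is replaced by any $a*v*v'$.

\textup{(b)} Let $x$ be a self-adjoint tuple in $V$, let $P=S(x)$, and let $f_1=Jf_1J\le f$ be a projection in $\cB$. Then there is a tuple $\beta$ in $V$ with $S(\beta)=f_1$, $\|S(\beta^*)-f_1\|<\eps$, $\|\beta\|_\tau<\eps$, and
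\[
\|P[\beta]^*\|_E^2<\|\Phi(Pf_1P)\|+\eps,\qquad \|P[\beta^*]^*\|_E^2<\|\Phi(Pf_1P)\|+\eps .
\]
\end{lem}

\begin{proof}
Put $X=fL^2(\bM)$; all tensor products are over $\bN$. Let $\zeta$ be a tuple either in $V\subset L^2(\bM)$ or in the algebraic tensor product $f[\bM]\odot V\subset X\otimes L^2(\bM)$. In both cases write $S(\zeta)=\sum_jL_{\zeta_j}L_{\zeta_j}^*$, where $L_{\zeta_j}$ is the map $y\mapsto\zeta_jy$ on $L^2(\bN)$. We first show:
\begin{equation}\label{eq:dix}
\text{the norm-closed convex hull of $\{vS(\zeta)v^*:v\in\mathcal U(\bN)\}$ meets $\bN'$.}
\end{equation}
Write $\zeta=\zeta'+\zeta''$ according to the two summands of $V$.

The tuple $\zeta'$ lies in $Z=X$ or $Z=X\otimes X$. This bimodule has a finite right frame and a finite left frame $(\eta_i)$, built from $m$ and $m^*$, whose vectors are both left and right bounded. So $\tau(F(T)y)=\Tr(Ty)$ defines a bounded positive bimodule map $F\colon\operatorname{End}(Z_\bN)\to\bN$. Expand a right bounded vector in the left frame as $\eta=\sum_iy_i\eta_i$. Then $S(\eta)\le C\sum_iy_iy_i^*=CF(S(\eta))$, with $C$ independent of $\eta$. Hence $F(1)^{-1}F$ is an expectation of finite index onto the image of $\bN$. By (B), we can average $S(\zeta')$ in norm to an element of $\bN'$.

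Further averaging preserves this approximation. It therefore suffices to show that, for every tuple $\zeta''$ of the second kind, $S(\zeta'')$ has arbitrarily many mutually orthogonal conjugates under $\mathcal U(\bN)$.

Suppose first that $\zeta''$ is a thin tuple in $\bM$, represented by $(\zeta_n'')$. Let $T$ be a finite sum of conjugates of $S(\zeta'')$, represented by $(T_n)$. Then
\[
\inf_{v\in\mathcal U(N)}\Tr(vS(\zeta_n'')v^*T_n)\le\Tr(\Psi(S(\zeta_n''))T_n)\to0\quad\text{along }\omega .
\]
So there is a further conjugate orthogonal to $T$, as required. It follows that thin elements lie in the orthogonal complement $Y$ of all subbimodules of $L^2(\bM)$ of finite right dimension.

For $b\in f[\bM]$, let $\ell(b)$ be the map $y\mapsto b\otimes y$. If $Z\subset X\otimes Y$ is a subbimodule of finite right dimension, then so is the closure of $\sum_i\ell(m_i^*)^*Z\subset Y$, because $f[\bM]=\sum_i\bN m_i^*$. Hence $Z=0$. In the tensor product case, $0$ therefore lies in the $\|\cdot\|_{\Tr}$-closed convex hull of the conjugates of $S(\zeta'')$. So $\inf_v\Tr(vS(\zeta'')v^*T)=0$ for $T$ as above. This trace is built from finitely many expressions $E(y^*E(b^*vb')y')$, which are computed coordinatewise. The infimum is thus attained in $\mathcal U(\bN)$. This proves \eqref{eq:dix}.

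(a) For $\zeta=a^*$, the element found in \eqref{eq:dix} is $\Psi(fS(a^*)f)=\Phi(S(a))$. This gives the first bound. For a Haar unitary $w\in N$ and any tuple $b$, the matrix $\tau(G(b*(w,\dots,w^k)))$ has entries $k^{-1}\tau(b_i^*b_jw^{l-l'})$. It tends to $0$ in Hilbert--Schmidt norm, which gives the second bound. A further operation $*v'$ replaces both $S(b^*)$ and the operator $\sum_j\langle\,\cdot\,,b_j\rangle b_j$ by averages of unitary conjugates. So both bounds persist.

(b) In this proof, a \emph{frame} is a tuple $b$ in $\bM$ with $S(b)=f_1$; for instance, $f_1[m]$ is a frame. For a frame $b$, put $\Lambda_b(T)=\sum_j\ell(b_j^*)^*T\ell(b_j^*)$. If $T$ commutes with $\bN$, then $\Lambda_b(T)$ does not depend on $b$. Indeed, for a second frame $b'$ and $c_{jk}=E(b_j^*b_k')$, we have
\[
\ell({b_k'}^*)=\sum_jc_{jk}^*\ell(b_j^*),\qquad \ell(b_j^*)=\sum_kc_{jk}\ell({b_k'}^*).
\]
In particular, the norm $\|\Lambda_b\|=\|\Lambda_b(1)\|$ does not depend on $b$.

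Put $\zeta=\sum_if[x_i]\otimes x_i$. For a unitary $w\in\bN$,
\[
\ell(b_j^*)^*w\zeta=\sum_iE(b_jwx_i)x_i=P[(b_jw)^*]^* .
\]
So $S(P[(b*v)^*]^*)$ is the image under $\Lambda_b$ of the average of the $v_lS(\zeta)v_l^*$. Given $\delta>0$, by \eqref{eq:dix} we can fix $v$ so that these operators differ by at most $\delta$ in norm as $b$ runs over all frames.

Now apply (a) twice to get a frame $b$ with
\[
\|S(b^*)-f_1\|<\delta,\qquad \|b\|_\tau<\delta,\qquad \|P[b]^*\|_E^2<\|\Phi(Pf_1P)\|+\delta .
\]
These bounds persist for $\beta=b*v$. For every tuple $u$ of unitaries in $\bN$, the tuple $u^**b$ is again a frame. By the choice of $v$,
\[
\|P[\beta^*]^*\|_E^2\le\|(P[\beta^*]*u)^*\|_E^2+\delta .
\]
By (a), we can choose $u$ so that the right side is less than $\|\Phi(PS(\beta^*)P)\|+2\delta$. For small $\delta$ this proves (b).
\end{proof}

Let $g_\eta(t)=\max\{0,\min\{t,1-t\}-\eta\}$. Call a tuple $x$ in $M$ \emph{$\eta$-saturated} if
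\[
\|g_\eta(\Psi(S(x)))\|_{\Tr}<\eta^2 .
\]
This says that $\Psi(S(x))$ is close to a projection. As $g_\eta$ is Lipschitz, the condition is open under $\|\cdot\|_{\Tr}$-perturbations of $\Psi(S(x))$.

\begin{claim}\label{claim:step}
There are absolute constants $\eta_0,C>0$ with the following property. Let $s$ be an admissible $\eta$-saturated $n$-tuple in $M$, where $0<\eta\le\eta_0$. Let $F\subset\ker E$ be a finite set of contractions, and let $\eta'>0$. Then $M$ contains an admissible $\eta'$-saturated tuple $s'$, of length at least $n$, such that $\|s_i'-s_i\|_2\le C\eta^{1/8}$ for $i\le n$ and, for all $a\in F$,
\[
\Bigl(\sum_{i\le n}\|E((s_i'-s_i)a)\|_2^2\Bigr)^{1/2}\le C\eta^{1/8},\qquad
\sum_i\|E(s_i'a)\|_2^2>\|a\|_2^2-\eta' .
\]
\end{claim}

\begin{proof}
Let $0<\eps<\eta$. Below, $O(\cdot)$ involves only absolute constants, and $o(1)$ tends to $0$ with $\eps$ when $s,\eta,F$ are fixed. For operators, both symbols refer to the operator norm.

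\emph{Step 1: choice of $f$.}
Choose $f$ by Lemma~\ref{lem:bimod}(a), and put $d^0=(f_\infty-f)[s]$. Let $q_1$ be the spectral projection of $\sum_iE((d^0_i)^2)$ for $[0,\eps^2/(n+1)]$. Then $\|q_1d^0q_1\|_E\le\eps$. Since $\Psi(S(f_\infty[s]))=\Psi(S(s))$, a suitable choice of $f$ also ensures that $f[q_1sq_1]$ is $\eta$-saturated, that $\tau(1-q_1)\le\eps$, and that $\|(f_\infty-f)[a]\|_2\le\eps$ for $a\in F$.

Put $B=\Psi(S(f[q_1sq_1]))$. Then $0\le B=JBJ\le f$, and $1_{[2\eta,1-2\eta]}(B)$ has trace less than $\eta^2$. Let $c$ be given by Lemma~\ref{lem:bimod}(b) for this projection. The projection $cJcJ$ is central in $\cB$. Put
\[
q=cq_1,\qquad f_0=cJcJ\,1_{(1/2,1]}(B),\qquad f_1=f-f_0 .
\]
Let $\tilde s=WsW$, with $W$ as in \eqref{eq:W} for $p=1-q$, or $W=1$ if $q=1$. Then $\tilde s$ is admissible in $\bM$, and $\tilde s-qsq$ is $M$-null. Elements of $(1-f_\infty)[M]$ are thin. Hence
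\[
\tilde s=x+d,\qquad x=x^*\text{ a tuple in }V,\qquad d=qd^0q,\qquad\|d\|_E\le\eps .
\]
The projection $P=S(\tilde s)$ satisfies $P=S(x)+O(\eps)$ and $\Phi(P)=cJcJB=f_0+O(\eta)$.

\emph{Step 2: filling the complement.}
Since $Pf_1P\le(P-f_0)^2=P-Pf_0-f_0P+f_0$, we have $\Phi(Pf_1P)=O(\eta)$. Take $\beta$ from Lemma~\ref{lem:average}(b) for $x$ and $f_1$, and put
\[
r=\beta-S(x)[\beta]-S(x)[\beta^*]^* .
\]
This is a tuple in $V$ with $\|r\|_\tau=O(\eps)$. Both $S(r)$ and $S(r^*)$ equal $(1-P)f_1(1-P)+O(\sqrt\eta)$.

For a tuple $y$, let $y^\#$ be the self-adjoint tuple $(\operatorname{Re}y,\operatorname{Im}y)$. Then $S(y^\#)=\frac12(S(y)+S(y^*))$ and $\|y^\#\|_\tau\le\|y\|_\tau$. The operator $\Sigma=S(x)+S(r^\#)$ therefore satisfies
\[
\Sigma\le1+\rho,\qquad\Phi(\Sigma)\ge(1-\rho)f,
\]
where $\rho$ is an absolute multiple of $\sqrt\eta$. We choose $\eta_0$ so that $\rho<1/10$. Put
\[
\lambda=\sqrt{1-5\rho},\qquad\mu=\sqrt{5\rho},\qquad D=1-\lambda^2\Sigma,\qquad D_0=D-\tfrac12\Phi(D).
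\]
Since $D\ge4\rho$ and $\Phi(D)\le6\rho$, we have $D_0\ge0$. By \eqref{eq:ext}, $\Phi(D)$ commutes with $J$, so $D=D_0+\Phi(D_0)$. Also $D_0[V]\subset V$.

Let $k$ be the tuple in $V$ consisting of $m$ and the elements $a-(f_\infty-f)[a]$, $a\in F$. Put $h=[E(k_i^*D_0[k_j])]_{i,j}\ge0$. Let $y=D_0[k](h+\eps)^{-1/2}$, a tuple in $V$. With $L$ the row $(k_ie)_i$,
\[
S(y)=D_0L(L^*D_0L+\eps)^{-1}L^*D_0\le D_0,\qquad L^*(D_0-S(y))L\le\eps .
\]
In particular $f(D_0-S(y))f\le\eps$, so $\Phi(S(y))=\Phi(D_0)+O(\eps)$.

Take $v$ from Lemma~\ref{lem:average}(a) for $y$, and put $b=(\lambda r^\#,\sqrt2\,(y*v)^\#)$. This is a self-adjoint tuple in $V$ with $\|b\|_\tau=O(\eps)$. The operator $\Sigma'=\lambda^2P+S(b)$ equals $1-(D_0-S(y))+O(\eps)$. Hence, for $a\in F$,
\begin{equation}\label{eq:fill}
\Sigma'\le1+O(\eps),\qquad f\Sigma'f=f+O(\eps),\qquad\langle\Sigma'[a],a\rangle\ge\|a\|_2^2-O(\eps).
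\end{equation}

\emph{Step 3: orthonormalization.}
Let $Q$ be generated by $M$, $\tilde s$ and $b$, and write $\equiv$ for congruence modulo $Q$-null elements. Put $A_{ij}=\lambda\mu^{-1}E(\tilde s_ib_j)$. The matrix $\tau(A)$ is real, and $\|\tau(A)\|^2\le\|\tau(A^*A)\|\le\mu^{-2}\|b\|_\tau^2=o(1)$. With a fresh tuple $\gamma$, put
\[
t=\lambda\tilde s+\mu\gamma,\qquad b'=b-\gamma A-(\gamma A)^*+\gamma\tau(A).
\]
Both tuples are self-adjoint, $t$ is orthonormal, and $E(t_ib_j')=0$. Moreover,
\[
G(b-\gamma A)=G(b)+A^*A=G\bigl((1-\lambda^2P)^{-1/2}[b]\bigr)\le1+o(1),
\]
by the first inequality in \eqref{eq:fill}. By \eqref{eq:fresh}, we get $\|b'\|_E\le1+o(1)$ and $\|b'\|_\tau=o(1)$. Multiplying $b'$ by a scalar $1-o(1)$, we may assume $G(b')\le1$.

Put $R=1-(1-G(b'))^{1/2}$, so that $R^2\le G(b')$. With a further fresh tuple $\gamma'$, put
\[
b''=b'+\gamma'-\gamma'R-(\gamma'R)^* .
\]
The tuple $b'+\gamma'(1-R)$ is orthonormal, and $\|(\gamma'R)^*\|_E\le\|b'\|_\tau$ by \eqref{eq:fresh}. So $b''$ is self-adjoint and $G(b'')=1+o(1)$. Apply Lemma~\ref{lem:lift}(a), over an algebra containing everything chosen so far, and normalize. We obtain a self-adjoint tuple $t'$ such that
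\[
(1,t,t')\text{ is orthonormal},\qquad t\equiv\lambda\tilde s,\qquad t'\equiv(1-o(1))b .
\]

\emph{Step 4: passage to symmetries.}
Treat the entries $a_0$ of $(t,t')$ one after another. Given $a_{l-1}\ne0$, use Lemma~\ref{lem:generic}(b) to choose a symmetry $\sigma_l$ such that $\sigma_l-a_{l-1}/\|a_{l-1}\|$ is null over everything chosen so far. Put
\[
\alpha_l=E(\sigma_la_{l-1})=E(a_{l-1}^2)/\|a_{l-1}\|,\qquad a_l=a_{l-1}-\alpha_l\sigma_l .
\]
By induction, $\alpha_l$ is a scalar, $a_l$ is self-adjoint, and $E(a_l^2)=1-\sum_{j\le l}\alpha_j^2$. The identity, the symmetries chosen so far, the current residuals and the untreated entries remain pairwise orthogonal over $\bN$.

Modulo elements null over $Q$ and $a_0$, each $\sigma_l$ is a scalar multiple of $a_0$. That scalar is $E(\sigma_la_0)=\alpha_l$, so $\sigma_l\equiv\alpha_la_0$. By Claim~\ref{claim:greedy}, we may stop when $\sum_l\alpha_l^2\ge1-\eps$.

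Let $s'$ be the admissible tuple of all the symmetries obtained. List first the symmetries $\sigma_1$ belonging to $t_1,\dots,t_n$. Since $1\le\|t_i\|\le\lambda+\mu$, for $i\le n$ there are scalars $\theta_i=1-O(\eta^{1/4})$ such that $s_i'-\theta_iqs_iq$ is $M$-null. Thus $\tau(s_i's_i)=1-O(\eta^{1/4})$, which bounds $\|s_i'-s_i\|_2$. As $c$ is central in $N$, we have $E(cs_ica)=E(s_icac)$. Bessel's inequality then gives
\[
\Bigl(\sum_{i\le n}\|E((s_i'-s_i)a)\|_2^2\Bigr)^{1/2}\le O(\eta^{1/4})+\|cac-a\|_2+o(1),
\]
and $\|cac-a\|_2=O(\eta)$ for $a\in F$.

Next, $s'\equiv w$, where $w$ consists of scalar multiples of the entries of $\tilde s$ and $b$, and $S(w)=\Sigma'+o(1)$. By \eqref{eq:fill},
\[
\sum_i\|E(s_i'a)\|_2^2=\langle S(w)[a],a\rangle\ge\|a\|_2^2-o(1)\qquad(a\in F).
\]
Modulo thin elements, $s'$ equals a tuple $w'=f[w]+d'$. Here $d'$ consists of scalar multiples of entries of $d$, and $\|d'\|_E\le\eps$. By \eqref{eq:fill}, $\|S(w')-f\|<\eta'$ for small $\eps$.

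Represent $s'$ by admissible tuples $s^{\prime(j)}$ in $M$, using Lemma~\ref{lem:lift}(b), and represent $w'$ by bounded tuples $w^{\prime(j)}$. The operators $S(w^{\prime(j)})-f$ have bounded norms and supports of bounded trace. Their moments converge along $\omega$ to those of $S(w')-f$. So they are asymptotic in $\|\cdot\|_{\Tr}$ to self-adjoint operators $T_j$ with $\|T_j\|\le\eta'$. Since $s'-w'$ is thin, the Cauchy--Schwarz inequality gives
\[
\lim_{j\to\omega}\|\Psi(S(s^{\prime(j)}))-f-\Psi(T_j)\|_{\Tr}=0 .
\]
But $g_{\eta'}(f+\Psi(T_j))=0$. Hence, for small $\eps$ and $\omega$-almost all $j$, the tuple $s^{\prime(j)}$ is $\eta'$-saturated and satisfies the required estimates.
\end{proof}

Iterating the claim now gives the second theorem.

\begin{proof}[Proof of Theorem~\ref{thm:sym}]
Clearly (i) implies (ii). Under (ii), Lemma~\ref{lem:finite} gives $M\not\prec N$. For positive $T\in N'\cap M_1$,
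\[
\Tr(T)=\sum_i\langle T[u_i],u_i\rangle=\sum_i\langle JTJ[u_i^*],u_i^*\rangle=\Tr(JTJ),
\]
so (iii) holds. Conversely, assume (iii). Since $\Tr(1)=\infty$, every basis is infinite.

Suppose first that $N$ is diffuse. Choose $0<\eta_k\le\eta_0$ with $\sum_k\eta_k^{1/8}<\infty$. Let $F_k$ be increasing finite sets whose union is $\|\cdot\|_2$-dense in the unit ball of $\ker E$. Start with the empty tuple $s^{(1)}$. Obtain $s^{(k+1)}$ from $s^{(k)}$ by Claim~\ref{claim:step}, with $\eta=\eta_k$, $F=F_k$ and $\eta'=\eta_{k+1}$. Each coordinate converges in $\|\cdot\|_2$ to a symmetry $s_i$, and $(1,s_1,s_2,\dots)$ is orthonormal. For $a\in F_k$,
\[
\Bigl(\sum_i\|E(s_ia)\|_2^2\Bigr)^{1/2}\ge\|a\|_2-\sqrt{\eta_{k+1}}-C\sum_{l>k}\eta_l^{1/8}.
\]
Letting $k\to\infty$ gives $\sum_is_ies_i=1-e$, as required.

Suppose now that $N$ has a matrix summand $Nc$. For any nonzero central projection $c'\in N$, a nonzero vector in $cHc'$ generates a bimodule of finite right dimension. Its left dimension over $Nc$ is then finite, so it is a finite-dimensional space. Thus $Nc'$ is not diffuse. It follows that $N=\bigoplus_iM_{n_i}(\mathbb C)$. Let $t_i$ be the trace of a minimal projection in the $i$th summand. Every bimodule $\mathbb C^{n_i}\otimes\mathbb C^{n_j}$ occurs in $H$, so extremality gives $n_it_j=n_jt_i$. Hence $d=\dim N$ is finite and $t_i=n_i/d$.

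For this trace, $L^2(N)$ has an orthonormal basis of unitaries \cite{CKP23}. Let $D\subset B(L^2(N))=M_d(\mathbb C)$ be the diagonal algebra of this basis. Then $E_N|_D=\tau$, and $DN$ spans $M_d(\mathbb C)$ by a dimension count. The inclusion $N\subset M_d(\mathbb C)$ preserves the trace, so we may realize it inside $M$ and write $M=M_d(\mathbb C)\otimes M_0$. The algebra $A=D\otimes M_0$ is diffuse, $E|_A=\tau$, and $AN$ spans $M$. By \cite[Theorem~1]{HTZ26}, or by Theorem~\ref{thm:unitary}, $L^2(A)$ has an orthonormal basis of symmetries. This is a basis of $M$ over $N$.
\end{proof}

The last two paragraphs show that the conditions in the two theorems differ. For example, over $N=\mathbb Cp+\mathbb C(1-p)$ with $0<\tau(p)<1/2$, there is a basis of unitaries but no basis of symmetries.

\begin{cor}\label{cor:main}
\textup{(a)} Let $\varphi$ be any faithful normal state on an infinite-dimensional von Neumann algebra $M$. Then $L^2(M,\varphi)$ has an orthonormal basis of unitaries if and only if $\dim zH=\dim H$ for all nonzero central projections $z$. In particular, it has one whenever $M$ is a factor.

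\textup{(b)} A separable $\mathrm{II}_1$ factor has a basis of unitaries over every irreducible subfactor of infinite index, and a basis of symmetries over every maximal abelian subalgebra.

\textup{(c)} A separable type $\mathrm{III}$ factor has an infinite basis of unitaries over $N$ if and only if $E$ has infinite index.
\end{cor}

\begin{proof}
(a) For uncountable $\dim H$, this is Theorem~\ref{thm:unitary}(b). For separable $H$, the condition says that $Mz_0$ is diffuse, which is equivalent to $Mz_0\not\prec\mathbb C$. The projection $z_1$ is dilute by Lemma~\ref{lem:dilute}(a), so Theorem~\ref{thm:unitary}(a) applies.

(b) For an irreducible subfactor of infinite index, $M'\cap M_1=\mathbb C$ and $\Tr(1)=\infty$, so $M\not\prec N$. If $N$ is maximal abelian, then $M\not\prec N$ because $M_1$ is of type I. Every $N$-subbimodule of finite left or right dimension lies in the $L^2$-space of the algebra generated by the normalizer of $N$; see \cite{FGS11}. There it is given by a measurable subset of a measure-preserving equivalence relation, whose left and right counting measures agree. So the inclusion is extremal.

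(c) All nonzero projections of $M$ are equivalent. As in the proof of Lemma~\ref{lem:dilute}(a), the index is finite exactly when $\|E(r)\|$ is bounded away from $0$ on nonzero projections $r$. Now apply Theorem~\ref{thm:unitary}(a).
\end{proof}

\end{document}
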